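\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ent}{\operatorname{Ent}_\pi}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Entropy decay by pinning a particle]
{Entropy decay for repulsive systems by pinning a particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dai Pra and Posta on the convex,
volume-independent decay of entropy for the Glauber dynamics of repulsive point
particles. It consists of one identity, which compares the dynamics with the
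one in which a particle is pinned, and one use of the convexity of
$(v-u)(\log v-\log u)$. The same argument gives their results for lattice and
hardcore models.
\end{abstract}

\maketitle

\section{Introduction}

The method of Bakry and \'Emery \cite{BE} estimates the speed of convergence of
a Markov process by comparing the first two time derivatives of the entropy.
For jump processes, discrete Bochner identities were used in \cite{BCDP} to
bound spectral gaps, and in \cite{CDP} to bound the entropy. Dai Pra and Posta
\cite{DP} carried the method over to the Glauber dynamics of a continuous gas
with activity $z$, inverse temperature $\beta$ and pair potential
$\varphi\ge0$, whose spectral gap had been studied in \cite{BCC,Wu,BCDP,KKO}.
Let $\e(\beta)=\int(1-e^{-\beta\varphi})\,dx$. They showed that, if
$z\e(\beta)<1$, both the entropy and its dissipation decay at rate
$1-z\e(\beta)$, in every volume and for every boundary condition. Their proof
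constructs an admissible measure on pairs of moves and derives two Bochner
identities for it. The resulting terms are controlled by an inequality in four
real variables and by a second one in two variables.

Conforti \cite{Co} later replaced the Bochner identities by couplings; see also
\cite{Pe}. One chooses coupling rates for each pair of neighbouring states,
uses convexity, and then estimates the average of the coupled generator over
all such pairs. This approach is set up for countable state spaces and finitely
many moves. It covers the hardcore model on a graph, with an improved constant,
but not the continuous gas. In the continuum, Erbar, Huesmann and Stange
\cite{EHS} have recently obtained the stronger property of geodesic convexity
of the entropy, under additional assumptions, from a discrete Bochner
inequality and a sequence of $\Gamma$-limits.

Here we prove the theorem of \cite{DP}, with the same hypotheses and the same
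constant, by a more direct argument. Pinning a particle at $x$ just adds $x$ to
the boundary condition. We show that the pair $(f(\eta),f(\eta+x))$ evolves by
the Glauber dynamics with this new boundary condition, up to two explicit
terms. Convexity turns this identity into a pointwise bound, and the pinned
dynamics drops out on integration because it preserves its own Gibbs measure.
No admissible measure, Bochner identity or special real inequality is needed.
There is also no coupled generator to construct and average, and no
discretization.

Both ingredients have precedents. For the difference $f(\eta+x)-f(\eta)$, the
commutation with the pinned generator is used by G\"obel et al.\ \cite{GJ} to
bound spectral gaps of discrete systems. For a single birth and death chain it
is an intertwining of Chafa\"{\i} and Joulin \cite{CJ}, who also combine it
with convexity. The use of the tangent inequality for $(v-u)(\log v-\log u)$,
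and the idea of matching a birth blocked by $x$ with the death of $x$, are
those of \cite[Sections 2.2 and 5.2]{Co}. Our contribution is to write the
commutation for the pair rather than for the difference, in a form to which the
tangent inequality applies term by term. No result of these papers is used in
the proofs.

Section 2 contains the general estimate, Proposition \ref{prop:main}. The
theorem on the continuous gas follows from it in Section \ref{sec:gas}, and the
discrete models of \cite{DP} are treated after that. The routine passage from
the estimate to the decay of entropy is in the Appendix.

\section{Generalities}

\subsection{The dynamics and the entropy inequality}

Let $X$ be a Borel subset of $\R^d$ or a finite set, and $\lambda$ a finite
measure on $X$. Let $S$ be the space of finite configurations of points of $X$.
Points are counted with multiplicity, $|\eta|$ is their number, and $\eta\pm x$
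is $\eta$ with one particle added or removed at $x$. All functions are
measurable. For a function $f$ on $S$ we write
\[
 f^x(\eta):=f(\eta+x).
\]
Given birth rates $b_y(\eta)\in[0,1]$, consider the generator
\begin{equation}\label{gen}
 \cL f(\eta):=\sum_{y\in\eta}\big[f(\eta-y)-f(\eta)\big]
 +\int b_y(\eta)\big[f(\eta+y)-f(\eta)\big]\lambda(dy),
\end{equation}
and let $T_t$ be the semigroup of the corresponding jump process. We assume
throughout that the rates come from a weight.

\medskip\noindent
\textbf{(Rev)} There is $w:S\to[0,1]$ with $w(\emptyset)=1$ and
$w(\eta+x)=b_x(\eta)\,w(\eta)$ for all $\eta,x$.

\medskip\noindent
The weight defines a probability measure
\begin{equation}\label{pi}
 \pi[f]:=\frac1Z\sum_{n\ge0}\frac1{n!}\int_{X^n}(wf)(x_1,\dots,x_n)\,d\lambda^{\otimes n},
\end{equation}
under which $|\eta|$ has all moments. Singling out one of the $n$ variables in
\eqref{pi} gives, for $\Psi$ bounded by a polynomial in $|\eta|$,
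\begin{equation}\label{gnz}
 \pi\Big[\sum_{y\in\eta}\Psi(\eta-y,y)\Big]=\int\pi\big[b_y\Psi(\cdot,y)\big]\lambda(dy).
\end{equation}
Computing $w(\eta+x+y)$ in two orders gives
\begin{equation}\label{sym}
 b_x\,b_y^x=b_y\,b_x^y\qquad\text{on }\{w>0\},\text{ hence $\pi$-almost surely.}
\end{equation}
By \eqref{gnz}, for $f$ bounded and $|g|\le C(1+|\eta|)$,
\begin{equation}\label{dir}
 \cE(f,g):=-\pi[g\,\cL f]=\int\pi\big[b_x(f^x-f)(g^x-g)\big]\lambda(dx).
\end{equation}

Let $\Ent(f):=\pi[f\log f]-\pi[f]\log\pi[f]$, and let $\cA$ be the set of $f>0$
with $\log f$ bounded. For $f\in\cA$ the entropy dissipation is
\[
 \cE(f,\log f)=\int\pi\big[b_x\Phi(f,f^x)\big]\lambda(dx),
 \qquad \Phi(u,v):=(v-u)(\log v-\log u).
\]
This formula defines $\cE(f,\log f)$ for every $f\ge0$, if we set $\Phi(0,0)=0$
and $\Phi(0,v)=\Phi(v,0)=+\infty$ for $v>0$. The \emph{entropy inequality} with
constant $\kappa$ is
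\begin{equation}\label{EI}
 \kappa\,\Ent(f)\le\cE(f,\log f).
\end{equation}

\subsection{Convex decay of entropy}

For $f\in\cA$, the second derivative of $\Ent(T_tf)$ at $t=0$ is
\[
 Q(f):=\pi[\cL f\,\cL\log f]+\pi\big[(\cL f)^2/f\big].
\]
We are after the inequality
\begin{equation}\label{CD}
 Q(f)\ge\kappa\,\cE(f,\log f)\qquad\text{for all }f\in\cA.
\end{equation}
In \cite{DP} it is stated for a subclass of $\cA$ contained in the domain of
$\cL^2$, with the first term of $Q$ written as $\pi[\cL^2f\,\log f]$. On that
subclass the two forms agree by self-adjointness. Its consequences are the
usual ones, and are proved in the Appendix.

\begin{proposition}\label{prop:decay}
Suppose that \eqref{CD} holds with $\kappa>0$. Then
\[
 \cE(T_tf,\log T_tf)\le e^{-\kappa t}\,\cE(f,\log f)\qquad\text{for all }f\in\cA.
\]
Moreover, every $f\ge0$ with $f\log f\in L^1(\pi)$ satisfies \eqref{EI} and
$\Ent(T_tf)\le e^{-\kappa t}\Ent(f)$.
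\end{proposition}

We need two facts about $\Phi$. By the product rule,
\[
 \nabla\Phi(u,v)\cdot(s,t)=(t-s)(\log v-\log u)+(v-u)\Big(\frac tv-\frac su\Big),
\]
so that, by \eqref{dir},
\begin{equation}\label{Q}
 \int\pi\Big[b_x\nabla\Phi(f,f^x)\cdot\big(\cL f,(\cL f)^x\big)\Big]\lambda(dx)
 =\cE(\log f,\cL f)+\cE\Big(f,\frac{\cL f}f\Big)=-Q(f).
\end{equation}
Also, the Hessian of $\Phi$ is the nonnegative quadratic form
$(u+v)(s/u-t/v)^2$. Hence
\begin{equation}\label{tan}
 \nabla\Phi(p)\cdot(q-p)\le\Phi(q)-\Phi(p)\qquad\text{for all }p,q\in(0,\infty)^2.
\end{equation}

\subsection{Pinning a particle}

For $x\in X$, let $\cL^x$ be the generator \eqref{gen} with birth rates
$b_y(\eta+x)$ in place of $b_y(\eta)$. It describes the system in the presence
of an additional particle at $x$ which never dies. It acts on pairs of
functions coordinatewise. The births blocked by this particle have rates
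\[
 k_{xy}:=b_y-b_y^x,\qquad K_x:=\int k_{xy}\,\lambda(dy).
\]

\begin{lemma}\label{lem:pin}
Let $f,g$ be bounded, $x\in X$ and $F_x:=(f,f^x)$. Then $\pi[b_x\,\cL^xg]=0$, and
\begin{equation}\label{comm}
 \big(\cL f,(\cL f)^x\big)=\cL^xF_x+\int k_{xy}\big[(f^y,f)-F_x\big]\lambda(dy)
 +(1-K_x)\big[(f,f)-F_x\big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gnz}, deaths contribute $\int\pi[b_yb_x^y(g-g^y)]\lambda(dy)$ to
$\pi[b_x\cL^xg]$. Births contribute $\int\pi[b_xb_y^x(g^y-g)]\lambda(dy)$, and
the two cancel by \eqref{sym}. The two coordinates of \eqref{comm} read
\[
 \cL f=\cL^xf+\int k_{xy}(f^y-f)\,\lambda(dy),\qquad (\cL f)^x=\cL^x(f^x)+f-f^x.
\]
The first is the definition of $k_{xy}$. The second separates the death of the
added particle from the other jumps out of $\eta+x$.
\end{proof}

\begin{proposition}\label{prop:main}
Suppose that $k_{xy}\ge0$ and $K_x\le\e\le1$ for all $x,y$. Then \eqref{CD}
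holds with $\kappa=1-\e$.
\end{proposition}

\begin{proof}
Let $f\in\cA$ and $G_x:=\Phi(f,f^x)$. At a given $\eta$, each of the three
terms on the right of \eqref{comm} is a combination, with nonnegative
coefficients, of increments $q-F_x(\eta)$ with $q\in(0,\infty)^2$. Apply
\eqref{tan} to these increments, with $p=F_x(\eta)$. Since $\Phi(f^y,f)=G_y$
and $\Phi(f,f)=0$, we get
\begin{equation}\label{point}
 \nabla\Phi(F_x)\cdot\big(\cL f,(\cL f)^x\big)
 \le\cL^xG_x-G_x+\int k_{xy}\,G_y\,\lambda(dy).
\end{equation}
Multiply by $b_x$ and integrate with respect to $\pi(d\eta)\lambda(dx)$; all
terms are $O(1+|\eta|)$. The left side gives $-Q(f)$ by \eqref{Q}. The term
$\cL^xG_x$ gives zero by Lemma \ref{lem:pin}. In the last term,
$b_xk_{xy}=b_yk_{yx}$ by \eqref{sym}, so the integral over $x$ produces
$b_yK_yG_y$. Therefore
\[
 Q(f)\ge\int\pi\big[b_y(1-K_y)G_y\big]\lambda(dy)\ge(1-\e)\,\cE(f,\log f).\qedhere
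\]
\end{proof}

\begin{remark}
Inequality \eqref{point} uses only that $\Phi$ is convex, symmetric and zero on
the diagonal. Let $\psi\in C^2(0,\infty)$ be convex and such that
$(v-u)(\psi'(v)-\psi'(u))$ is convex, as in \cite{Co}. Under the hypotheses of
Proposition \ref{prop:main}, the same proof then gives
\[
 \pi[\cL f\,\cL\psi'(f)]+\pi[\psi''(f)(\cL f)^2]\ge(1-\e)\,\cE(f,\psi'(f)),
 \qquad f\in\cA.
\]
\end{remark}

\section{Examples}

\subsection{Repulsive particles in the continuum}\label{sec:gas}

Let $\Lambda\subset\R^d$ be a bounded Borel set, $\tau$ a locally finite subset
of $\Lambda^c$, and $z,\beta>0$. Let $\varphi:\R^d\to[0,+\infty]$ be even; hard
cores are allowed, with $e^{-\infty}=0$. Put
\[
 H(\eta):=\sum_{\{x,y\}\subseteq\eta}\varphi(x-y)+\sum_{x\in\eta,\,y\in\tau}\varphi(x-y),
 \qquad \e(\beta):=\int_{\R^d}\big(1-e^{-\beta\varphi(x)}\big)dx,
\]
and choose
\[
 X=\Lambda,\quad \lambda(dx)=z\,dx,\quad w=e^{-\beta H},\quad
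 b_x(\eta)=\exp\Big(-\beta\sum_{y\in\eta+\tau}\varphi(x-y)\Big).
\]
Then (Rev) holds, $\pi$ is the grand canonical Gibbs measure with boundary
condition $\tau$, and $\cL$ generates its Glauber dynamics. Configurations with
multiple points form a $\pi$-null set. The following is the main theorem of
Dai Pra and Posta \cite[Theorem 3.2]{DP}.

\begin{theorem}\label{th:gas}
If $z\e(\beta)<1$, then \eqref{CD} holds with
\[
 \kappa=1-z\e(\beta).
\]
In particular, for every $\Lambda$ and $\tau$, the entropy inequality
\eqref{EI} holds with this constant, and $\Ent(T_tf)\le e^{-\kappa t}\Ent(f)$
for all $f\ge0$ of finite entropy.
\end{theorem}

\begin{proof}
We have $k_{xy}=b_y\,(1-e^{-\beta\varphi(x-y)})$ and $0\le b_y\le1$. Thus
$k_{xy}\ge0$ and $K_x\le z\e(\beta)$, and Propositions \ref{prop:main} and
\ref{prop:decay} apply.
\end{proof}

\subsection{Interacting birth and death processes}

Let $X$ be a finite subset of $\mathbb Z^d$ and $\lambda$ be $z$ times the
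counting measure. The proof of Theorem \ref{th:gas} is unchanged, with
$\e(\beta)=\sum_{x\in\mathbb Z^d}(1-e^{-\beta\varphi(x)})$.

On a finite set one can say more, since the blocking of births at $x$ itself
helps the decay. Write $\lambda_x:=\lambda(\{x\})$ and
\[
 a_x:=\lambda_xk_{xx},\qquad K'_x:=\sum_{y\ne x}\lambda_yk_{xy}.
\]

\begin{proposition}\label{prop:finite}
Let $X$ be finite and $k_{xy}\ge0$. Suppose that $K'_x(\eta)\le1$ and
$1+a_x(\eta)-K'_x(\eta)\ge\kappa$ whenever $w(\eta+x)>0$. Then \eqref{CD} holds
with constant $\kappa$.
\end{proposition}

\begin{proof}
Since $(f^x,f)-(f,f)=(f^x,f^x)-F_x$, the right side of \eqref{comm} equals
\[
 \cL^xF_x+\sum_{y\ne x}\lambda_yk_{xy}\big[(f^y,f)-F_x\big]
 +(1-K'_x)\big[(f,f)-F_x\big]+a_x\big[(f^x,f^x)-F_x\big].
\]
Where $wb_x>0$ the coefficients are nonnegative, so \eqref{point} holds there
with right side $\cL^xG_x-(1+a_x)G_x+\sum_{y\ne x}\lambda_yk_{xy}G_y$.
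Integrating as before gives
$Q(f)\ge\sum_x\lambda_x\pi[b_x(1+a_x-K'_x)G_x]$.
\end{proof}

The non perturbative example of \cite[Section 3.2]{DP} has $X=\{1,2\}$,
$\lambda_1=\lambda_2=1$ and $w(\eta)=e^{-\beta U(|\eta|)}$, with $U$ increasing
and convex and $U(0)=0$. Here $k_{xy}$ lies in $[0,1]$ and does not depend on
$x,y$. Hence $a_x=K'_x\le1$, and \eqref{CD} holds with $\kappa=1$ for every
$\beta\ge0$.

\subsection{Hardcore models}

Let $X$ be finite, and let $A\subseteq S$ be a nonempty set of configurations
which is stable under removal of particles. With $w=\ind_A$ and
$b_x(\eta)=\ind(\eta+x\in A)$, condition (Rev) holds. We recover
\cite[Theorem 3.4]{DP}, which is applied there to the hardcore model on a
graph, to loss networks and to hard rods.

\begin{theorem}
With $\xi$ ranging over $A$ and $x$ over the points of $\xi$, set
\[
 \e_0:=\sup_{\xi,x}\sum_{y\ne x}\lambda_y\ind(\xi-x+y\in A,\ \xi+y\notin A),
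 \qquad \e_1:=\inf_{\xi,x}\lambda_x\ind(\xi+x\notin A).
\]
If $\e_0\le1$, then \eqref{CD} holds with $\kappa=1-\e_0+\e_1$.
\end{theorem}

\begin{proof}
We have $k_{xy}(\eta)=\ind(\eta+y\in A,\ \eta+x+y\notin A)\ge0$. If
$\xi=\eta+x\in A$, then $K'_x(\eta)\le\e_0$ and $a_x(\eta)\ge\e_1$. Now apply
Proposition \ref{prop:finite}.
\end{proof}

\section{Appendix: Proof of Proposition \ref{prop:decay}}

The process can be built as follows. Candidates arrive according to a Poisson
process of intensity $\lambda(dx)\,dt$. Each is accepted if an independent
uniform mark in $[0,1]$ falls below the current value of $b_x$. All candidates
and initial particles have independent exponential lifetimes of mean one. In
particular there is no explosion.

For bounded $f$, conditioning on the first jump gives the backward equation
$\partial_tT_tf=\cL T_tf$ at every $\eta$. The bound
$|\cL T_tf|\le2\|f\|_\infty(|\eta|+\lambda(X))$ justifies all the
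differentiations under the integral sign below. For bounded $f,g$, the
derivative of $s\mapsto\pi[T_sf\,T_{t-s}g]$ vanishes by \eqref{dir}, so $T_t$
is symmetric and preserves $\pi$. Bounded functions form a dense
$T_t$-invariant subspace of the domain of its $L^2(\pi)$ generator, hence a
core. Thus $\cL$ has a unique self-adjoint extension, and $T_t$ is the
semigroup considered in \cite{DP}.

Let $f\in\cA$. Then $T_tf$ has the same upper and lower bounds as $f$, and
\eqref{dir} and \eqref{Q} give
\[
 \frac d{dt}\Ent(T_tf)=-\cE(T_tf,\log T_tf),\qquad
 \frac d{dt}\cE(T_tf,\log T_tf)=-Q(T_tf).
\]
The first assertion follows from \eqref{CD} and Gronwall's lemma.

Next, run the process from $\eta$ and from $\emptyset$ with the same
candidates, marks and lifetimes. Count the initial particles and the candidates,
accepted or not, whose lifetime is still running. This number is an
$M/M/\infty$ queue, so it hits zero almost surely. At that time both copies are
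empty, and they agree afterwards. Hence $T_tf(\eta)-T_tf(\emptyset)\to0$, and by
invariance of $\pi$ we get $T_tf\to\pi[f]$ pointwise and boundedly. Therefore
$\Ent(T_tf)\to0$ and
\[
 \Ent(f)=\int_0^\infty\cE(T_tf,\log T_tf)\,dt\le\frac1\kappa\,\cE(f,\log f).
\]
Applying this to $T_tf$ and using Gronwall's lemma again gives
$\Ent(T_tf)\le e^{-\kappa t}\Ent(f)$.

Finally, let $f\ge0$ with $f\log f\in L^1(\pi)$, and put
$f_n:=(f\wedge n)\vee n^{-1}\in\cA$. By dominated convergence, $f_n\to f$ in
$L^1(\pi)$ and $\Ent(f_n)\to\Ent(f)$. Truncation shrinks both factors of
$\Phi$, so $\cE(f_n,\log f_n)\le\cE(f,\log f)$, and \eqref{EI} follows. Since
$T_tf_n\to T_tf$ in $L^1(\pi)$, Fatou's lemma gives
\[
 \Ent(T_tf)\le\liminf_n\Ent(T_tf_n)\le e^{-\kappa t}\Ent(f).
\]
This proves the proposition.\qed

\end{document}
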